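# Scalar Charges in a Self-Dual Background at Three Loops

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the partition function, or Euler–Heisenberg Lagrangian, of four-dimensional scalar QED in a constant self-dual field through three loops. The field strength, mass and number of flavours are arbitrary. The part with one scalar loop is a cubic polynomial in polygamma functions plus one Laplace integral, whose integrand follows from a first-order linear system. The part with two scalar loops is a single integral over an explicit one-loop function. For the first part we evaluate the four-photon coefficient and the strong-field limit in closed form, and we recover the three-loop β-function coefficient 29/2. We also give the one-loop dressed propagator on every Landau level.

A constant self-dual field is among the simplest backgrounds in which four-dimensional QED can be studied to all orders in the field strength. Its partition function generates the low-energy amplitudes of photons with equal helicities, and its strong-field limit contains the β-function. Grable and Barcelona [1] recently treated a massless scalar in this background in the Landau level basis. With the photon frozen, they obtained the one-loop pressure and β-function and proposed a closed form for the propagator.

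The one-loop problem goes back to [2,3]. Ritus included a dynamical photon at two loops [4], and Dunne and Schubert showed that for a self-dual field the two-loop result reduces to digamma functions [5]. Dunne and Krasnansky explained this through integration by parts in the background and proposed using that method at higher orders [6]. Huet, Rausch de Traubenberg and Schubert reached three loops in 1+1 dimensions, and described four dimensions as out of reach even for a self-dual field [7]. We know of no published three-loop result for four-dimensional scalar or spinor QED at general field strength.

Here we carry out the three-loop calculation for scalars. We combine the Landau level basis with the worldline Green's function of [8] and integration by parts in the spirit of [6]. The new ingredients are the determinant identity (12) and the differential identities that it implies, which reduce the graph with two crossed photons.

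### Paper Overview

Section 1 fixes notation. Section 2 reduces the graphs with one scalar loop, and section 3 treats their subdivergences. Section 4 evaluates the crossed graph. Section 5 adds the graphs with two scalar loops and renormalizes, giving **the main results, (40) and (41)**. Two published zero-field results, the vacuum energy [9] and the pole mass [10], are used there to fix the definitions of the mass and quartic coupling. Section 6 gives the dressed propagator.

## 1 Computational Background

We take $N$ complex scalars with Euclidean Lagrangian $\frac1{4e^2}F_{\mu\nu}^2+|D_\mu\phi|^2+m^2|\phi|^2+\lambda|\phi|^4$. The gauge field is a background with $F_{\mu\alpha}F_{\nu\alpha}=B^2\delta_{\mu\nu}$ plus a photon in Feynman gauge. We work in $d=2n=4-2\epsilon$ dimensions, at first in the $\overline{\rm MS}$ scheme. We set $\lambda(\mu)=0$ and keep its $O(e^4)$ counterterm.

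The pressure is the sum of one-particle irreducible vacuum graphs, so the reducible graphs of [11] are excluded. We write

$$P=\frac{B^2}{4\pi^2}\Big[-\frac1{4g}+Np_1+gNp_2+g^2\big(Np_3+N^2\tilde p_3\big)\Big],\qquad g=\frac{e^2}{16\pi^2},\quad \kappa=\frac{m^2}{2B}.\tag{1}$$

We drop polynomials in $\kappa$ until the end. They are fixed by requiring the loop terms to be $O(B^4)$ in a weak field.

Set $2B=1$. With $\Pi_\mu=-iD_\mu$ in the background, define

$$h=\Pi^2+\kappa=\hat a^\dagger\!\cdot\hat a+\tfrac n2+\kappa,\qquad \mathcal G=h^{-1},\qquad U(k)=e^{k\cdot\hat a^\dagger-\bar k\cdot\hat a},\tag{2}$$

where momenta are regarded as vectors in $\mathbb C^n$. The $n$ oscillators $\hat a$ describe cyclotron motion. In four dimensions, level $j\ge1$ has $h=j+\kappa$ and contains $j$ cyclotron states.

The plane wave $e_k=e^{ikx}$ is $U(k)$ times a translation of the guiding centre. These translations cancel in uncrossed graphs and leave a phase in the crossed graph. We write tr for the cyclotron trace and $\int_k=\int d^dk/\pi^n$. All factors of $4\pi$ are then contained in (1).

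Let $T=2t$ be the total proper time of a scalar loop, and $c=\coth t$. A photon spanning an arc of length $a$ has Gaussian weight $e^{-Ak^2}$, with $A(a)=2\sinh\frac a2\sinh\frac{T-a}2/\sinh t$. A dot denotes the derivative with respect to the arc. In terms of the rapidity $u$, defined by $e^u=\sinh\frac{T-a}2/\sinh\frac a2$,

$$\begin{gathered}A=\frac{\sinh t}{\cosh u+\cosh t},\qquad \dot A=\frac{\sinh u}{\cosh u+\cosh t},\qquad da=-A\,du,\\ \ddot A=A-c,\qquad \dot A^2=A^2-2cA+1,\qquad \partial_tA|_u=A(c-A).\end{gathered}\tag{3}$$

We identify a function of $T$ with its transform,

$$f(T)\ \leftrightarrow\ \int dT\,e^{-\kappa T}(2\sinh t)^{-n}f(T).\tag{4}$$

Multiplication by $T$ corresponds to $-\partial_\kappa$. Multiplication by $\kappa$ corresponds to $\nabla=\partial_T-\frac n2c$.

In four dimensions we cut off short proper times at $\delta$, drop powers of $1/\delta$, and put $\delta=e^{-\gamma}/\mu^2$ in logarithms. Let $\Lambda=\ln(2\sinh t/\delta)$ and $\zeta_r=\zeta(r)$. Expanding

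$$\int_0^\infty dT\,e^{-\kappa T}(2\sinh t)^{r-2}=\frac{\Gamma(r-1)\Gamma(\kappa+1-r/2)}{\Gamma(\kappa+r/2)}$$

about $r=0$ gives, up to multiples of $\kappa$,

$$1\leftrightarrow G,\qquad 2\Lambda\leftrightarrow H,\qquad \Lambda^2-1-\zeta_2\leftrightarrow\frac{\kappa G''-2G'-4GH}{12\kappa},\tag{5}$$

$$G=\operatorname{tr}\mathcal G=\kappa\big[\psi(1+\kappa)-\ln\mu^2-1\big]-\tfrac12,\qquad H=\frac{1/4-G^2}{\kappa}.\tag{6}$$

A prime always denotes the derivative of a function with respect to its own argument.

## 2 The Three-Loop Graphs

The photon vertex is $\Gamma_\mu(k)=\{\Pi_\mu,U(k)\}$. With $\Box_k=\partial_k\cdot\partial_{\bar k}$, the oscillator algebra gives

$$\partial_kU=\tfrac12\{\hat a^\dagger,U\},\qquad \partial_{\bar k}U=-\tfrac12\{\hat a,U\},\qquad \Box_kU=(\kappa+\tfrac14k^2)U-\tfrac12\{h,U\}.$$

Therefore

$$\Gamma_\mu(k)\otimes\Gamma_\mu(-k)=\mathcal K_k(U\otimes U^\dagger)+\{h,U\}\otimes U^\dagger+U\otimes\{h,U^\dagger\},\qquad \mathcal K_k=2\Box_k-k^2-4\kappa.\tag{7}$$

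Define $(W,W_\mu,V)=\int_kk^{-2}(1,k_\mu,\Box_k)\,U\mathcal GU^\dagger$. Since $\int_kU\mathcal GU^\dagger=G$ and $\int_kk^{-2}=0$, the one-loop self-energy is

$$\Sigma=\Sigma_0+2hW,\qquad \Sigma_0=2V-G-4\kappa W.\tag{8}$$

Also $\operatorname{tr}W=0$. In four dimensions $\Box_kk^{-2}=-\pi^2\delta^4(k)$, so $V=-\mathcal G$.

The relation $UhU^\dagger=h-2k\cdot\Pi+k^2$ gives the first identity below. Recomputing $\Sigma$ with $\Gamma_\mu=(2\Pi-k)_\mu U$ gives the second:

$$2\Pi_\mu W_\mu=hW+G,\qquad 2\Pi_\mu W\Pi_\mu=V+2(h-\kappa)W.\tag{9}$$

Let $\mathcal C(f)$ denote the crossed graph with vertices $e_{\pm k},e_{\pm l}$ and an insertion $f$. Let $h_i$ be the inverse of its $i$-th scalar line. There are four graphs with one scalar loop:

- the uncrossed graph, $\frac12\operatorname{tr}(\mathcal G\Sigma)^2$;
- the crossed graph, $\frac14\mathcal C\big((\mathcal K_k+\sum h_i)(\mathcal K_l+\sum h_i)\big)$;
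- the graph with one seagull vertex, $-2\operatorname{tr}(2W\Pi_\mu-W_\mu)\mathcal G(2\Pi_\mu W-W_\mu)$;
- the graph with two seagull vertices, $d\operatorname{tr}W^2$.

Cancelling lines gives $\mathcal C(h_1h_2)=0$ and $\mathcal C(h_1h_3)=\operatorname{tr}W^2$. The identity

$$e_{-l}he_k=\{h,e_ke_{-l}\}-e_khe_{-l}+2k_\mu l_\mu\,e_ke_{-l}$$

gives $\mathcal C(h_1^2)=2\operatorname{tr}W_\mu\mathcal GW_\mu-\operatorname{tr}W^2$. The four graphs therefore sum to

$$\begin{aligned}&\tfrac12\operatorname{tr}(\mathcal G\Sigma_0)^2+2\operatorname{tr}\mathcal G\Sigma_0W+\tfrac14\mathcal C(\mathcal K_k\mathcal K_l)+2\,\mathcal C(\mathcal K_kh_1)\\&\quad+8\operatorname{tr}W\Pi_\mu\mathcal G(W_\mu-\Pi_\mu W)+(d+2)\operatorname{tr}W^2.\end{aligned}\tag{10}$$

We refer to these as terms 1 to 6.

Give the lines of the crossed graph proper times $\tau_i$, and put $q_i=e^{-\tau_i}$. The photons span the arcs $a=\tau_1+\tau_2$ and $b=\tau_2+\tau_3$. Write $A=A(a)$, $C=A(b)$ and $R=AC$. Wick's theorem gives

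$$\begin{gathered}\operatorname{tr}U(k)e^{-\tau_1h}U(l)e^{-\tau_2h}U(-k)e^{-\tau_3h}U(-l)e^{-\tau_4h}=\frac{e^{-\kappa T-\mathcal Q}}{(2\sinh t)^n},\\ \mathcal Q=Ak^2+Cl^2+(1-Y)\,\bar k\cdot l-(1-X)\,k\cdot\bar l,\\ 1-X=\frac{q_2+q_4-q_2q_4(q_1+q_3)}{1-e^{-T}},\qquad 1-Y=\frac{q_1+q_3-q_1q_3(q_2+q_4)}{1-e^{-T}}.\end{gathered}\tag{11}$$

The guiding-centre phase is $e^\varphi$, with $\varphi=\bar k\cdot l-k\cdot\bar l$. Multiplying out shows that $\mathcal Q$ has unit determinant:

$$R+(1-X)(1-Y)=1,\qquad\text{that is,}\qquad \sigma\equiv R+XY=X+Y.\tag{12}$$

Let $[f]=\int_{k,l}e^\varphi(k^2l^2)^{-1}fe^{-\mathcal Q}$ and $\mathcal T_r=[\varphi^r]$. Differentiating at fixed $A$ and $C$,

$$\mathcal T_r=(\partial_X+\partial_Y)^r\int_0^\infty\!\frac{d\alpha\,d\beta}{\big((A+\alpha)(C+\beta)+XY\big)^n}\ \overset{n=2}{=}\ (\partial_X+\partial_Y)^r\,\frac{\ln(1+XY/R)}{XY}.\tag{13}$$

Equation (12) implies $\Box_ke^{-\mathcal Q}=\big(A(\mathcal Q-n)-l^2\big)e^{-\mathcal Q}$. For $n=2$, a second application gives

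$$e^{\mathcal Q}\Box_k\Box_le^{-\mathcal Q}=R(\mathcal Q^2-6\mathcal Q+6)+\mathcal Q-2-(Ak^2+Cl^2)(\mathcal Q-3)+k^2l^2.$$

Powers of $\mathcal Q-\varphi$ are evaluated by rescaling $k$ and $l$. We obtain

$$\begin{gathered}[l^2]=\frac{\sigma^{1-n}}{(n-1)C},\qquad [k^2l^2]=\sigma^{-n},\qquad [l^2\Box_k]=-\frac{[l^2]+A\sigma^{-n}}{C},\\ [\Box_k]=A\big(\mathcal T_1+(n-2)\mathcal T_0\big)-[l^2],\qquad [\Box_k\Box_l]\overset{n=2}{=}R\mathcal T_2+\mathcal T_1+\frac2\sigma+\frac1{\sigma^2}.\end{gathered}\tag{14}$$

## 3 Passing to Four Dimensions

The functions $\mathcal T_0$, $\mathcal T_1$, $R\mathcal T_2$ and $1/\sigma$ are integrable at fixed $T$, so we may set $n=2$ in them. In the other terms, we require each divergent subloop to have proper time larger than $\delta$ and then set $n=2$. The omitted regions are local. We integrate them in $d$ dimensions using $(\mu^2e^\gamma)^\epsilon\int_0^\delta da\,a^{\epsilon-1}=1/\epsilon$.

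A shrinking two-loop self-energy gives a multiple of $\kappa G$, and a shrinking four-scalar subgraph gives a multiple of $G^2$. These two coefficients are fixed in section 5. Until then, $\doteq$ means equality up to $\kappa G$, $G^2$ and polynomials. For functions of $T$, this means equality up to multiples of $c$ and $c\Lambda$. A term proportional to $G$ alone is odd in $B$ and does not occur.

The other one-loop regions must be tracked. They replace

$$G\to-\frac\kappa\epsilon,\qquad W\to\frac1{(n-1)\epsilon},\qquad W_\mu\to\frac{\Pi_\mu}{n\epsilon}.$$

In term 1, the mass counterterm $-3g\kappa/\epsilon$ makes $\Sigma_0$ finite. Its value is $-2\mathcal G-G-4\kappa(W+1)$, where $W$ is now cut off.

Elsewhere a shrinking loop multiplies $G^2\leftrightarrow\int da\,A^{-n}$ or one of

$$\mathcal E_1=\operatorname{tr}\mathcal GV\leftrightarrow-\int\frac{da\,A^\epsilon}{n-1},\qquad \mathcal E_2=\kappa\operatorname{tr}\mathcal GW\leftrightarrow\nabla\!\int\frac{da\,A^{1-n}}{n-1},\qquad \mathcal E_3\leftrightarrow c\int da\,A^{1-n}.\tag{15}$$

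Terms 2 and 5 follow from (8) and (9). For term 4, (13) gives $\mathcal T_0\to R^{1-n}/(n-1)^2$ and $\mathcal T_1\to-R^{1-n}/n$ as $C\to0$. For term 3 at small $b$, the variable $\tau_2$ has range $b$, while $C=b-cb^2/2+\dots$ and $\sigma$ has mean $Ab-b^2/3+\dots$. Omitting multiples of $G^2$, the contributions are:

| Source | Coefficient of $\mathcal E_1$ | Residue of the other poles |
|---|---|---|
| Rest of the mass counterterm | $0$ | $6\mathcal E_2$ |
| Term 2 | $4/\epsilon+4$ | $-14\mathcal E_2$ |
| Term 3 | $0$ | $12\mathcal E_2+3\mathcal E_3$ |
| Term 4 | $2/\epsilon+3$ | $-10\mathcal E_2$ |
| Term 5 | $-6/\epsilon-7$ | $12\mathcal E_2$ |
| Sum | $0$ | $6\mathcal E_2+3\mathcal E_3$ |

Equation (3) and $\int da\,\partial_a(\dot AA^{1-n})=0$ give

$$\mathcal E_2=-\mathcal E_3+\tfrac\epsilon2\mathcal E_1,\qquad (2n-3)\mathcal E_3=(n-1)(G^2+\epsilon\mathcal E_1).$$

Thus $6\mathcal E_2+3\mathcal E_3$ is a multiple of $G^2$ up to $O(\epsilon^2)\mathcal E_1$, and finite multiples of $\mathcal E_2,\mathcal E_3$ are $\doteq0$. The quartic counterterm removes the pole multiplying $G^2$. Hence $p_3$ is $\doteq$ to the cut-off four-dimensional value of (10), with $W\to W+1$ in term 1.

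## 4 The Crossed Graph

Let $\langle f\rangle$ be the integral over the $\tau_i$ at fixed $T$. Put $\mathcal S=\langle\mathcal T_0\rangle$ and $\mathcal U=\langle A\mathcal T_1\rangle=\langle C\mathcal T_1\rangle$. By (14), term 3 is

$$\langle R\mathcal T_2+\mathcal T_1\rangle-4\nabla\mathcal U+4\nabla^2\mathcal S+\Big\langle\frac2\sigma+\frac5{4\sigma^2}+\frac1{C^2\sigma}+\frac A{C\sigma^2}\Big\rangle+6\nabla\Big\langle\frac1{A\sigma}\Big\rangle.\tag{16}$$

We write $\simeq$ for equality up to multiples of $1$ and $\Lambda$. Quantities given to this accuracy enter $p_3$ only after the action of $c$ or $\partial_T$, so their errors are $\doteq0$.

### 4.1 The boundary face

On the face $\tau_1=0$ we have $X=(1-q_2)(1-q_4)/(1-e^{-T})$ and $Y=-q_3X$. Let $u_1,u_2$ be the rapidities of $\tau_2,\tau_4$. On the face, dots refer to these two arcs. Define

$$E=e^{u_1+u_2},\qquad L=\ln(1-1/E),\qquad x_i=\frac{e^{-u_i}}{\sinh t},\qquad \phi_r=R\mathcal T_r,\qquad \langle f\rangle_\partial=\int_{E>1}du_1du_2\,f.$$

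Then $XY=-R/E$, and

$$\begin{gathered}\phi_0=-EL,\qquad \phi_1=-E-E(E-1)L,\qquad X-Y=R\big(c+c/E+x_1+x_2\big),\\ 1-\dot A=A(c+x_1),\qquad \coth\tfrac{\tau_4}2=c+Ex_1,\qquad 2/C=2c+Ex_1+x_2,\\ 2\cosh\tau_3=2+R(E-1)^2/E,\qquad 2\sinh\tau_3=(E-1)(X-Y).\end{gathered}\tag{17}$$

Term 4 equals $4\langle A\phi_1\rangle_\partial-8\nabla\langle\phi_0\rangle_\partial-6GH$.

The transform $\int du\,Ae^{i\omega u}=2\pi\sin\omega t/\sinh\pi\omega$, together with (3), gives

$$\int da\,A=cT-2,\qquad \int da\,u\dot A=T,\qquad \int_{-\Lambda}^{\Lambda}du\,u\dot A=\Lambda^2-t^2-\frac{\pi^2}3.$$

As a function of $\eta=\ln E$, we have $\int_0^\eta\phi_0=\eta+1-\sum_{j\ge2}E^{1-j}/(j^2-j)$. Integrating one rapidity at a time, we find

$$\begin{gathered}\langle\phi_0\rangle_\partial\simeq2\Lambda^2,\qquad \langle(1-\dot A)\phi_0\rangle_\partial\simeq\Lambda^2+t^2,\qquad \langle A\rangle_\partial=T\Lambda,\qquad \langle A\phi_0\rangle_\partial=T\Lambda+T,\\ \langle\tau_3\phi_0\rangle_\partial=T(\Lambda^2-1-\zeta_2)-\frac{T^3}{12},\\ \langle C(1-\dot A)\rangle_\partial=J_4',\qquad J_4\equiv\int_0^Tda\,a(T-a)\coth\frac a2.\end{gathered}\tag{18}$$

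### 4.2 The rational terms

At fixed $a,b,T$, the derivative with respect to $\tau_2$ is $\vartheta=\partial_2+\partial_4-\partial_1-\partial_3$. From (11), $\vartheta X=1-X$ and $\vartheta Y=Y-1$. Hence $d\tau_2/\sigma=-dY/(R-Y^2)$. Combining the two endpoints by the addition formula for artanh gives

$$I\equiv\int\frac{d\tau_2}\sigma=\frac1{\sqrt{AC}}\operatorname{artanh}\sqrt{\frac{\min(A,C)}{\max(A,C)}}.\tag{19}$$

We define three finite moments,

$$(J_0,J_1,J_2)=\int_0^Tda\int_0^Tdb\;(1,A,AC)\,I.\tag{20}$$

Differentiating (19) gives

$$\begin{gathered}\partial_t(RI)=\tfrac12(2c-A-C)RI+\tfrac12R\qquad\text{at fixed rapidities},\\ \partial_a(\dot AA^rI)=\Big((r+\tfrac12)A-2rc+\frac{r-1/2}A\Big)A^rI+\frac{\dot A^2A^{r-1}}{2(C-A)}.\end{gathered}\tag{21}$$

The last term is a principal value, with $\int db/(C-A)=2u/\dot A$. Integrating the case $r=1$ with weights $1$ and $C$ gives

$$3\langle A^2/\sigma\rangle=4cJ_1-J_0-2T,\qquad 3\langle AR/\sigma\rangle=4cJ_2-J_1-\tfrac12T^2+\tfrac12(cT-2)^2.$$

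The first line of (21) then closes on the three moments:

$$J_0'=\frac{cJ_0-J_1}2+\frac{T^2}4,\qquad J_1'=\frac{J_0-J_2+cT^2}4,\qquad J_2'=\frac{J_1-cJ_2}2+\frac{T^2}4.\tag{22}$$

The homogeneous solutions are products of the complete elliptic integrals $\oint da\,A^{\pm1/2}$, as for the three-loop banana graph [12].

For $T\to0$, put $a=T\sin^2\frac\alpha2$ and $b=T\sin^2\frac\beta2$. The artanh in (19) becomes $\sum_{j\ \rm odd}\frac2j\sin j\alpha\sin j\beta$. Therefore $J_0=7\zeta_3T+O(T^3)$, while $J_1$ and $J_2$ vanish faster. These conditions select a unique power series solution of (22).

The case $r=0$ with weights $1,C,1/C$, and the case $r=-1$ with weight $1$, give

$$\begin{gathered}\Big\langle\frac1{A\sigma}\Big\rangle\simeq J_1+2\Lambda^2-\frac{T^2}2,\qquad \Big\langle\frac C{A\sigma}\Big\rangle=J_2+2T\Lambda-cT^2+4T,\\ \Big\langle\frac1{R\sigma}\Big\rangle\doteq J_2+4c\Lambda^2-cT^2+4T,\qquad 3\Big\langle\frac1{A^2\sigma}\Big\rangle\doteq4c\Big\langle\frac1{A\sigma}\Big\rangle-J_0.\end{gathered}\tag{23}$$

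For the double poles we use $4R/\sigma^2=2/\sigma-\vartheta^2\ln\sigma$. For any $f(A,C)$ this gives

$$\langle f/\sigma^2\rangle=\tfrac12\langle f/(R\sigma)\rangle+\langle f\coth\tfrac{\tau_3}2\rangle_\partial.$$

For $f=1$, write $\coth\frac{\tau_3}2=(X-Y)/\sigma$ and integrate over $u_2$. For $f=A/C$, integrate over $\tau_2$ at fixed $\tau_4$. With the cutoff $\tau_3>\delta$, the results are

$$\begin{gathered}\langle\coth\tfrac{\tau_3}2\rangle_\partial\doteq2\mathcal D+2c\Lambda^2,\qquad \langle\tfrac AC\coth\tfrac{\tau_3}2\rangle_\partial\doteq\mathcal D+2c\Lambda^2,\\ \mathcal D\equiv\int\frac{da}{A^2}\ln\frac A\delta\doteq c\Lambda^2-\frac{cT^2}4+T.\end{gathered}\tag{24}$$

The value of $\mathcal D$ follows by expanding $\int da\,\partial_a(\dot AA^{r-1})$ to first order in $r$. Taking $\tau_1,\tau_3\to0$ in (13) also shows that $\operatorname{tr}W^2\doteq\mathcal D$.

### 4.3 The logarithmic terms

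Consider the vector field $\mathbf v=(1-\dot A)(\partial_1+\partial_2)+(1+\dot A)(\partial_3+\partial_4)$. From (3) and (11),

$$\mathbf vT=4,\quad \mathbf vX=A(1-X),\quad \mathbf vY=A(1-Y),\quad \mathbf vC=2(1-cC),\quad \operatorname{div}\mathbf v=2(c-A).$$

By (12), each $\mathcal T_r$ depends on $X$ and $Y$ only. Differentiating (13) gives

$$\begin{aligned}R\mathcal T_1+2\mathcal T_0&=4/\sigma-1-\vartheta\big((X-Y)\mathcal T_0\big),\\ R\mathcal T_2+4\mathcal T_1+2\mathcal T_0&=1-2/\sigma-\vartheta\big((X-Y)\mathcal T_1\big),\\ \mathbf v\mathcal T_0&=A(\mathcal T_1+2\mathcal T_0)-2/(C\sigma),\\ \mathbf v\mathcal T_1&=A(\mathcal T_2+3\mathcal T_1)+2/(C\sigma).\end{aligned}\tag{25}$$

The four faces $\tau_i=0$ contribute equally by reflection symmetry. For the functions used here, the divergence theorem reads

$$\big\langle\vartheta\big((X-Y)f\big)\big\rangle=4\langle(X-Y)Rf\rangle_\partial,\qquad \langle\operatorname{div}(f\mathbf v)\rangle=4\langle f\rangle'-4\langle(1-\dot A)Rf\rangle_\partial.\tag{26}$$

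For $f=\mathcal T_0$, there is also a flux of $f\mathbf v$ through the cutoff at $C\to0$. It is a multiple of $\int da/A\simeq0$. Using (18) and (23), we obtain

$$\mathcal U\simeq4\mathcal S'-2c\mathcal S+2J_1-2T^2.\tag{27}$$

For $f=C\mathcal T_1$ that flux vanishes, and $\operatorname{div}(f\mathbf v)=R\mathcal T_2+(R+2)\mathcal T_1+2/\sigma$. Take $\frac32$ of this relation, and subtract $\frac32$ of the first line of (25) and $\frac12$ of the second. The result is

$$\begin{gathered}\langle R\mathcal T_2+\mathcal T_1\rangle=4\mathcal S+6\,\mathcal U'-8J_0+\frac{T^3}6+\langle f_1\rangle_\partial,\\ f_1=(X-Y)(6\phi_0+2\phi_1)-6(1-\dot A)C\phi_1.\end{gathered}\tag{28}$$

When (27) and (28) are inserted in (16), undifferentiated $\mathcal S$ cancels because $2c'=1-c^2$. Only $12\mathcal S''+4c\mathcal S'$ remains.

### 4.4 The scalar crossed graph

Let $u,u'$ be the rapidities of $a,b$. By symmetry, $\mathcal S=8\int du\,du'\rho$ over $u>u'>0$, where $\rho=R\int d\tau_2\,\mathcal T_0$.

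Put $z=\frac12\ln\frac{1-Y}{1-X}$, $\chi=z+\ln|X/Y|$ and $L=\ln(\sigma/R)$. Then $\vartheta z=1$, $R\mathcal T_0=L\,\vartheta\chi$, and

$$dL\wedge d\chi=\Big(\frac1\sigma-\frac12\Big)\frac{dR\wedge dz}{1-R}.$$

Varying $\rho=\int L\,d\chi$ therefore gives

$$d\rho=\Big(I-\frac a2\Big)\frac{dR}{1-R}+L_-d\chi_--L_+d\chi_+.\tag{29}$$

The endpoint values are $L_\pm=\ln(1-e^{-u\mp u'})$ and

$$\chi_-=\chi_0+\tfrac{t+b-a}2,\qquad \chi_+=\chi_0-\tfrac{3t-a-b}2,\qquad \tanh\chi_0=-\tanh\tfrac t2\tanh\tfrac u2\tanh\tfrac{u'}2.$$

Now apply $\mathcal O=\partial_t^2-(1-cC)\partial_u^2-(1-cA)\partial_{u'}^2$. The derivatives needed, besides (3) and (21), are

$$d\chi_0=-\frac{\dot A\dot C\,dt+A\dot C\,du+\dot AC\,du'}{2(1-R)},\qquad \partial_ta=1-\dot A,$$

$$\mathcal O\chi_0=0,\qquad \mathcal Oa=cR\dot A,\qquad \mathcal O\ln(1-R)=cR(\ddot A+\ddot C).$$

All poles at $R=1$ cancel, leaving

$$\begin{aligned}\mathcal O\rho={}&\Big(1-\frac c2(A+C)\Big)RI+cR+\frac{cR}2\big(\dot A+a\ddot A+a\ddot C\big)-\frac{A+C(1-\dot A)}2\\&+\frac12\sum_\pm\Big(c(\partial_u\pm\partial_{u'})(RL_\pm)-\frac{A+C}{e^{u\pm u'}-1}\Big).\end{aligned}\tag{30}$$

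Integrate over the whole plane with the strips $|u\pm u'|<\eta_0$ removed. The four terms on the first line give $J_0-cJ_1$, $cT^2$, $0$ and $-2J_4'$. The second line gives $4\ln\eta_0\int da\,(1-cA)$.

On the left side, (29) shows that $\partial_u\rho$ jumps by $A\ln\eta_0$ across each strip. The $u$ and $u'$ derivatives in $\mathcal O$ therefore produce the same logarithm, and it drops out. Thus

$$4\mathcal S''=J_3'-2J_4',\qquad\text{where}\qquad J_3'\equiv J_0-cJ_1+cT^2,\quad J_3(0)=0.\tag{31}$$

The integration constant in $\mathcal S'$ multiplies $c$ and is not needed.

### 4.5 The face terms

Term 5 has the topology of the face. Expanding $(2\sinh t)^{-2}/A$ in Landau levels gives the eigenvalues $W_j$ of $W$. Between levels $j$ and $j+1$, rotational symmetry forces $W_\mu=\omega_j\Pi_\mu$. The first identity in (9) becomes $(j+1)\omega_j+(j-1)\omega_{j-1}=(j+\kappa)W_j+G$. With $q=e^{-a}$,

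$$\big(jW_j,\ j(j+1)\omega_j\big)=\int da\,\frac{q^{1+\kappa}}{(1-q)^2}\Big(1-q^j,\ j-\frac{q(1-q^j)}{1-q}\Big).$$

Term 5 equals $4\sum_jj(j+1)\big(W_j\mathcal G_{j+1}(\omega_j-W_j)+W_{j+1}\mathcal G_j(\omega_j-W_{j+1})\big)$. Summing over $j$ under the proper-time integrals turns it into $\langle f_2\rangle_\partial$, with

$$f_2=4E\Big(L\big(\coth\tfrac{\tau_4}2\cosh\tau_3-\sinh\tau_3\big)+x_1\cosh\tau_3\Big).\tag{32}$$

By (17), up to terms that are odd under $u_1\leftrightarrow u_2$,

$$f_1+f_2+4A\phi_1=4A(3\phi_0-2)+6C(1-\dot A)-4c\phi_0+4x_1E(1+EL).\tag{33}$$

The last term integrates to a multiple of $2/\delta-c$, which is $\doteq0$. The others are given by (18).

## 5 The Three-Loop Pressure

### 5.1 One scalar loop

Terms 1 and 2 require the traces $\operatorname{tr}\mathcal G^r\leftrightarrow T^{r-1}/(r-1)!$ and

$$\operatorname{tr}(\mathcal G,\mathcal G^2,\mathcal G^3)W\leftrightarrow\Big(2\Lambda,\ T\Lambda,\ \frac{T^2\Lambda-J_4}2\Big),\qquad \operatorname{tr}(\mathcal G,\mathcal G^2)W^2\leftrightarrow\big\langle(1,\tau_3)\phi_0\big\rangle_\partial.$$

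All contributions to (10) are collected below. Products of traces are written as functions of $\kappa$.

| Source | Value, up to $\doteq$ |
|---|---|
| Term 3 without $f_1$ | $cJ_3-J_3'-\frac{15}8J_2-2cJ_4-6J_4'+\frac16T^3-cT^2-8T+\frac52c\Lambda^2$ |
| Face terms (33) | $6J_4'+4T\Lambda+12T-8c\Lambda^2$ |
| Term 2 and the rest of term 4 | $32c\Lambda^2-4T\Lambda-8GH$ |
| Term 6 | $6c\Lambda^2-\frac32cT^2+6T$ |
| Term 1 | $\frac13T^3+4\nabla(T^2\Lambda-J_4)+8\nabla^2\langle\tau_3\phi_0\rangle_\partial+GG''-\frac12G^2G'-2\kappa GH'$ |
| Shift $W\to W+1$ in term 1 | $4\kappa G''+12\kappa GG'-8\kappa^2G'$ |

The functions $J_i$ appear only in the combination

$$\Phi(T)=cJ_3-J_3'-\tfrac{15}8J_2+2cJ_4-4J_4'.\tag{34}$$

We convert the other terms using (5), $cT^2=2T-\nabla T^2$ and $c\Lambda^2\doteq-\nabla\Lambda^2$. With two constants $k_1,k_2$ still to be fixed,

$$\begin{aligned}p_3={}&\int_\delta^\infty dT\,\frac{e^{-\kappa T}\Phi}{4\sinh^2t}-\frac{G'''}2+\Big(\frac{41}8\kappa+G\Big)G''-\Big(\frac14+\frac{(3G-4\kappa)^2}2\Big)G'\\&-\frac{GH}2+2\kappa H''+k_1G^2+k_2\kappa G.\end{aligned}\tag{35}$$

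### 5.2 Two scalar loops

The two-vertex analogue of (11), after one integration by parts in $a$, gives the standard one-loop polarization tensor. Per flavour and in units of $g$, it is

$$\int_0^Tda\,\big(\dot A^2(k^2\delta_{\mu\nu}-k_\mu k_\nu)-A^2\tilde k_\mu\tilde k_\nu\big)e^{-As},\qquad s=k^2,\quad \tilde k_\mu=F_{\mu\nu}k_\nu/B.$$

Its nonzero eigenvalues are $s\pi_\parallel$, along $\tilde k$, and $s\pi_\perp$, twice. Let $\Omega(s)\leftrightarrow\int da\,e^{-As}$ be the scalar bubble. The cutoff $T>\delta$ gives the $\overline{\rm MS}$ values of all three functions.

Integrate $\partial_a(\dot Ae^{-As})$ over $a$, and evaluate $\kappa\Omega$ using $\nabla$, keeping the surface term $-\kappa-s/6$. These two relations determine the integrals of $ce^{-As}$ and $cAe^{-As}$. The second integral is minus the $s$-derivative of the first. It follows that

$$\begin{gathered}(s^2\Omega')''-s(s+4\kappa)\Omega'-2\kappa\Omega=s+2(G+\kappa),\qquad \Omega(0)=-G',\\ 3s\pi_\parallel=(s+4\kappa)\Omega-4(s\Omega')'+4(G+\kappa)+\tfrac23s,\qquad \pi_\perp=\pi_\parallel+\Omega''.\end{gathered}\tag{36}$$

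The first line fixes the Taylor series of $\Omega$. At large $s$, with $\ell_s=\ln(s/\mu^2)$, it gives $\Omega''\sim s^{-2}$ and

$$3\pi_\parallel=\frac83-\ell_s+\frac{6\big(G+\kappa(2-\ell_s)\big)}s+\frac{6\kappa G-3\kappa^2(1+2\ell_s)}{s^2}+\dots$$

The graphs with two scalar loops form a ring of two such tensors. By this expansion, their logarithmic divergences involve only $G^2$, $\kappa G$ and polynomials. Hence

$$\tilde p_3=\mathcal R+\tilde k_1G^2+\tilde k_2\kappa G,\qquad \mathcal R=\frac14\,{\rm FP}\!\int_0^Kds\,s\,(2\pi_\perp^2+\pi_\parallel^2).\tag{37}$$

Here FP denotes the constant term in the large-$K$ expansion in powers of $K$ and $\ln(K/\mu^2)$.

### 5.3 Renormalization

The four constants do not depend on the field, so they can be read off at $B=0$. Let $\theta=\ln(m^2/\mu^2)-1$. Equation (55) of [9], for $2N$ real fields and zero quartic coupling, states that

$$\begin{aligned}p_3/\kappa^2&\to-4\theta^3+\tfrac{25}4\theta^2+\big(\tfrac{51}8-24\zeta_3\big)\theta+\text{const},\\ \tilde p_3/\kappa^2&\to-\tfrac56\theta^3-\tfrac{79}{12}\theta^2+\tfrac{161}{24}\theta+\text{const}.\end{aligned}\tag{38}$$

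In this limit $G\to\kappa\theta$, and (35) gives $-4\theta^3+(\frac{15}2+k_1)\theta^2+(4+k_2)\theta$.

For (37), the zero-field bubble gives ${\rm FP}\int ds\,3s\pi_\parallel=\kappa^2(-3\theta^2+3\theta-\frac92)$. Together with $\mu^2\partial_{\mu^2}\pi_\parallel=\frac13$ and the large-$s$ expansion, this yields $\mu^2\partial_{\mu^2}\mathcal R=\kappa^2(\frac52\theta^2+\frac{91}6\theta+\frac{119}{12})$.

Both $\theta^3$ coefficients agree with (38) without adjustment. The other coefficients give

$$k_1=-\tfrac54,\qquad k_2=\tfrac{19}8-24\zeta_3,\qquad \tilde k_1=1,\qquad \tilde k_2=\tfrac{133}8.$$

We now pass to the pole mass $M$ and choose $\mu=M$. To this order, $g(M)$ equals $\alpha/4\pi$ with the physical charge. The one-loop relation $M^2=m^2\big(1+g(4-3\theta)\big)$ and the two-loop functions $\tilde F_1,\tilde F_4$ of [10] give

$$\begin{gathered}m^2=M^2\big(1-7g+g^2(28-d_0-Nd_1)\big),\\ d_0=12\pi^2-16\pi^2\ln2+24\zeta_3-\tfrac{51}8,\qquad d_1=\tfrac{8\pi^2}3-\tfrac{139}8.\end{gathered}\tag{39}$$

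The lower orders are $p_1'=-G$ and, from $\frac12\operatorname{tr}\mathcal G\Sigma_0$, $p_2=G'+\frac32G^2-4\kappa G$. The shift (39) therefore adds $-7\kappa p_2'-\frac{49}2\kappa^2G'+(d_0-28)\kappa G$ to $p_3$, and $d_1\kappa G$ to $\tilde p_3$.

For the rest of this section, $\kappa=M^2/2B$ and

$$\xi(\kappa)=-\kappa\Big(\psi(\kappa)-\ln\kappa+\frac1{2\kappa}\Big).$$

At $\mu=M$ we have $G=-\kappa-\xi$, $G'=-\xi'$, $G''=1/\kappa-\xi''$ and $G'''=-1/\kappa^2-\xi'''$. The two-loop term becomes $p_2=\frac32\xi^2-\xi'$, which is the result of [5]. The three-loop terms are

$$\boxed{\begin{aligned}p_3={}&\frac12\xi'''-\Big(\frac98\kappa+3\xi\Big)\xi''+\Big(\frac{33}4+\frac92\xi^2\Big)\xi'-4\Big(\xi'-\frac\xi\kappa\Big)^2\\&-\frac{11}4\xi^2-\frac{4\xi^3+39\xi}{8\kappa}+\frac3{2\kappa^2}+4\pi^2(4\ln2-3)\Big(\kappa\xi-\frac1{12}\Big)\\&+\int_0^\infty dT\,e^{-\kappa T}\Big(\frac{\Phi(T)}{4\sinh^2(T/2)}+\frac4T\Big)\end{aligned}}\tag{40}$$

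and

$$\boxed{\tilde p_3=\Big[\mathcal R+\xi^2+\Big(\frac{11}4-\frac{8\pi^2}3\Big)\kappa\xi\Big]_{\rm sub}.}\tag{41}$$

The function $\Phi$ is defined by (34), with the $J_i$ given in (18), (20) and (31). The integral $\mathcal R$ is defined by (36) and (37) at $\mu=M$. The subscript removes the $\kappa^2$ and $\kappa^0$ terms of the large-$\kappa$ expansion, which renormalize the vacuum energy and the charge. A nonzero $\lambda(M)$ of order $e^4$ adds $-N(N+1)\lambda\xi^2/16\pi^2$ inside the bracket in (1).

### 5.4 Weak- and strong-field limits

Solving (22) and (31) as power series gives

$$\Phi=-4T+\Big(\frac{47}{1536}+\frac{273}{1024}\zeta_3\Big)T^3+\dots$$

Every coefficient lies in $\mathbb Q+\mathbb Q\zeta_3$. Hence every weak-field coefficient of $p_3$ is a rational combination of $1$, $\zeta_3$ and $\pi^2(4\ln2-3)$, and can be found recursively. The first is

$$p_3=\Big(\frac{2597}{4608}+\frac{273}{1024}\zeta_3+\frac{\pi^2}{10}-\frac{2\pi^2}{15}\ln2\Big)\frac1{\kappa^2}+O(\kappa^{-4}).\tag{42}$$

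The corresponding one- and two-loop coefficients are $1/240$ and $3/32$. Graphs with one scalar loop therefore multiply the low-energy all-plus four-photon amplitude by approximately $1+\frac{45}8\frac\alpha\pi+14.38(\frac\alpha\pi)^2$.

The limit $\kappa\to0$ extends the massless pressure of [1]. Put $y=-\ln\kappa-\gamma$, so that $\xi=\frac12-\kappa y-\zeta_2\kappa^2+\zeta_3\kappa^3+\dots$. In the integral in (40), the $J_3$ terms form a total derivative. The $J_4$ terms are integrated by parts using $J_4''=cT$. For $J_2$, the system (22) gives

$$\big(c(J_0+J_2)-2J_1\big)'=-J_2/\sinh^2t.$$

The quantity in parentheses equals $14\zeta_3$ at $T=0$. As $T\to\infty$ it tends to $4\int_0^1\!\int_0^1I\,dA\,dC=16\ln2$. The integral in (40) thus tends to $4y-\frac{21}4+\frac{15}2\ln2+2\zeta_2-\frac{63}{16}\zeta_3$. The poles at $\kappa=0$ in the other terms cancel, and

$$\begin{gathered}p_1\to-\frac{\ln\kappa}{12}+\zeta'(-1),\qquad p_2\to y-\frac58,\\ p_3\to\frac{23}8y-\frac{27}{16}+\frac{15}2\ln2+\frac{7\pi^2}6-\frac{4\pi^2}3\ln2-\frac{15}{16}\zeta_3.\end{gathered}\tag{43}$$

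The first of these limits is the pressure found in [1].

In this limit $M$ acts only as a renormalization scale. The quartic term tends to $-N(N+1)\lambda/64\pi^2$, and $d\lambda/d\ln M^2=48\pi^2g^2$ at $\lambda=0$. Requiring $P$ to be independent of $M$ gives

$$\frac{dg}{d\ln M^2}=N\Big(\frac{g^2}3+4g^3+\Big(\frac{23}2+3\Big)g^4\Big)+O(N^2g^4,\,g^5).$$

The coefficient $\frac{23}2+3=\frac{29}2$ agrees with [13]. It does not depend on the constants taken from [9,10], so it is an independent test of sections 2–4.

## 6 Calculation of the Propagator

We return to the $\overline{\rm MS}$ mass. Section 4.5 gives the cut-off eigenvalue $W_j=\big(G(\kappa)-G(\kappa+j)\big)/j$, and section 3 shows that the $\overline{\rm MS}$ value is $W_j+1$. By (8), the Feynman-gauge self-energy on level $j$ is

$$\Sigma_j=2(j-\kappa)\Big(1-\frac{G(\kappa+j)-G(\kappa)}j\Big)-G(\kappa)-\frac2{j+\kappa},\tag{44}$$

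with $G$ given by (6). Let $r=B(x-x')^2/2$, and let $\mathcal W(x,x')$ be the straight Wilson line in the background. The level projectors are Laguerre polynomials, so through order $g$

$$\langle\phi(x)\phi^*(x')\rangle=\frac B{8\pi^2}\,\mathcal W(x,x')\,e^{-r/2}\sum_{j\ge1}\frac{L^{(1)}_{j-1}(r)}{j+\kappa-g\Sigma_j}.\tag{45}$$

### 6.1 Propagator limits

At $g=0$ the sum is the Tricomi function $\Gamma(1+\kappa)\Psi(1+\kappa,2;r)$. For $m=0$, equation (45) reduces to the standard expression [2,3]

$$\mathcal W(x,x')\,\frac{e^{-B(x-x')^2/4}}{4\pi^2(x-x')^2}.$$

This differs from the kernel in [1]. The eigenfunctions used there all have the same guiding-centre state, so that kernel is a projection of the propagator. This explains why it is finite and position dependent at coincident points.

As $B\to0$, the last term in (44) drops out. The rest becomes the zero-field self-energy in equation (3.6) of [10].

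## 7 Conclusion

Equations (40) and (41) give the one-particle irreducible three-loop pressure of scalar QED in a constant self-dual field, exactly in $M^2/B$. They extend the one-loop result of [1] and the two-loop result of [5]. At this order, the digamma structure of the two-loop result is joined by the elliptic system (22).

The term with two scalar loops remains a one-dimensional integral, and we have not evaluated its weak- and strong-field constants. The identities (12), (25) and (30) concern only the scalar proper-time integrand, so they are also available for the corresponding calculation in spinor QED.
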